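# Sharp Bounds on the Kaluza-Klein Mass Gap in a Network of Brane Worlds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when the massless graviton of a network of flat 3-branes is separated from the Kaluza-Klein spectrum by a gap. The number of extra dimensions is arbitrary, and the physical assumptions are the null energy condition and a finite Planck mass. In terms of an isoperimetric constant $h$ of the network, the gap obeys $h/2\le m_1\le \pi h/2$ and the whole tower obeys $m_k\le \pi kh/2$. The constants are optimal, however strong the warping. A strictly periodic array has no gap, but we exhibit an exact lattice of positive tension branes which has one.

---

Warped extra dimensions have been studied intensively since Randall and Sundrum (RS) localized gravity on a brane [1]. Branes can be stacked [2] or joined into networks [3], and one would like to know which arrangements lift the continuum that starts at the RS graviton. Nam [4] proposed that a periodic array of spacing $l$ does so. He estimated the gap as $\pi/2l$ by the WKB method in one extra dimension, and left higher dimensional networks as a problem. Kaloper constructed crystal solutions [5]. Kogan, Mouslopoulos, Papazoglou and Ross then found that such a crystal has a narrow band starting at zero mass [6]. Periodicity alone therefore does not isolate the graviton.

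The strongest general results we know are due to De Luca, De Ponti, Mondino and Tomasiello [7,8]. In terms of the Cheeger constant $h$, defined below, they showed that

$$\tfrac14h^2\le m_1^2\le\max\{\tfrac{21}{10}h\sqrt K,\ \tfrac{22}{5}h^2\},$$

and that $m_k^2<\frac{2816}{5}k^2m_1^2$ when $m_1^2\gg K$. For flat branes $\sqrt K$ is proportional to the largest gradient of the warping. In the two brane RS model this exceeds $m_1$ by the full hierarchy, and in an infinite network it may be infinite. Removing it from the upper bound was left open in [8]. Here we remove it and find the best constant, for every level of the tower at once.

Upper bounds of this type go back to Buser, and were refined by Agol and Benson [9] and by De Ponti and Mondino [10]. Recently Lai and Sun [11] proved the sharp bound $m_1\le\pi h/2$ on closed *unwarped* manifolds of nonnegative Ricci curvature. Like them, we use the volume enclosed by surfaces parallel to an isoperimetric cut as a coordinate. Their argument rests on area elements being log-concave along geodesics. That property fails with warping, where an area element can grow faster than any exponential. The new step is a comparison with an RS slab, which holds up to a finite distance from the cut, together with an estimate showing that this distance suffices.

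Consider a background with four dimensional Poincaré invariance and $n$ extra dimensions,

$$ds^2=U(z)^{-2}\left(\eta_{\mu\nu}dx^\mu dx^\nu+g_{ab}\,dz^adz^b\right).\tag{1}$$

The internal manifold $(M,g)$ is smooth, connected, oriented and complete, and need not be compact. The function $U$ is smooth and positive; thin branes are treated below. We allow a smooth boundary if $M$ is geodesically convex. An end-of-the-world brane of pure tension is totally geodesic in $g$ for either sign of the tension, so the two brane RS model is included.

The spin two modes satisfy [12]

$$-\Delta_\mu\psi=m^2\psi,\qquad \Delta_\mu\psi=U^{n+2}\nabla^a\left(U^{-(n+2)}\nabla_a\psi\right),\tag{2}$$

with Neumann boundary conditions. They are normalized in the measure $d\mu=U^{-(n+2)}\sqrt g\,d^nz$. The zero mode is constant, and $\mu(M)$ is proportional to the squared Planck mass.

Suppose first that the background is invariant under a lattice of translations with a compact unit cell. Then $\mu(M)=\infty$, so $m=0$ is not an eigenvalue. Take a function equal to one on a block $R$ cells wide, falling to zero across the next layer. Its Rayleigh quotient $\int|\nabla\psi|^2d\mu/\int\psi^2d\mu$ is $O(1/R)$. Hence the spectrum accumulates at zero, and the conclusion of [4] cannot hold for an exactly periodic array.

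From now on we take $\mu(M)$ finite and normalize it to one. We define $0=m_0\le m_1\le\cdots$ by the min-max principle: $m_k^2$ is the infimum, over $(k+1)$-dimensional spaces of functions, of the largest Rayleigh quotient. These are the discrete masses below the continuum, followed by its threshold if they run out. Thus $m_1$ is the gap.

By Einstein's equations, the null energy condition for (1) reads

$$R_{ab}+(n+2)\,\frac{\nabla_a\nabla_bU}{U}\ \ge\ 0 .\tag{3}$$

It holds for cosmological constants, ordinary scalars, fluxes and positive tension branes. Geometrically it says that the weighted Ricci tensor of effective dimension $-2$ is nonnegative [8]. Let $|\partial E|$ be the area of the boundary of a region $E$ in the interior of $M$, computed with the same weight as $\mu$. The Cheeger constant is

$$h=\inf_{0<\mu(E)\le1/2}\frac{|\partial E|}{\mu(E)} .\tag{4}$$

Our main result is that **every background obeying (3), with finite Planck mass, satisfies**

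$$\boxed{\ \frac h2\le m_1\le\frac{\pi h}{2},\qquad m_k\le\frac{\pi kh}{2}\quad(k=1,2,\dots).\ }\tag{5}$$

The lower bound is Cheeger's inequality [13,8]. The upper bounds are what we shall prove.

None of the constants can be improved. A flat interval of length $L$ has $h=2/L$ and $m_k=\pi k/L$, and saturates all the upper bounds together. The linear dilaton background $U=e^{\kappa|z|}$ with $n=1$ has $h=3\kappa$ and $m_1=3\kappa/2$, and saturates the lower one.

Thin branes are included by a limit. If the metric and the weight change by factors uniformly close to one, so do $h$ and all the $m_k$. Hence (5) holds for any such limit of smooth backgrounds obeying (3). For example, junction networks of AdS cells like those of [3] have $M=\mathbb R^n$ and piecewise linear $U$, and positive tension means that $U$ is convex. A finite Planck mass then forces $U$ to have a positive minimum. Every convex function on $\mathbb R^n$ is a uniform limit of smooth convex functions [14], so all these networks are covered, with finitely or infinitely many branes.

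We begin the proof by choosing a cut. In an infinite network the infimum (4) may escape to infinity, so we fix $0<\delta<1/2$ and use

$$h_\delta=\inf_{\delta<\mu(E)\le1/2}\frac{|\partial E|}{\mu(E)-\delta},$$

which decreases to $h$ as $\delta\to0$. A minimizing sequence has bounded area. Since $\mu$ is finite, a subsequence converges in $L^1(\mu)$ to a set $E$, with $\delta\le\mu(E)\le\frac12$ and $|\partial E|\le h_\delta(\mu(E)-\delta)$. Connectedness gives $|\partial E|>0$. Therefore $h_\delta>0$ and $E$ is a minimizer.

Choose the unit of length so that $h_\delta=1$. Then every region $E'$ satisfies

$$|\partial E'|\ \ge\ \min\{\mu(E'),\,1-\mu(E')\}-\delta ,\tag{6}$$

with equality for $E$. Write $\Sigma=\partial E$ and $A=|\partial E|$. We need two published facts.

(a) The boundary of a region of least weighted area at fixed weighted volume is smooth outside a closed set of dimension at most $n-8$. Its weighted mean curvature $H$, the logarithmic derivative of the weighted area element along the outward normal, is constant. A shortest geodesic from an interior point of $M$ to $\Sigma$ meets it orthogonally at a smooth point. (See Section 2 of [15].)

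(b) Let $J_p(t)$ be the weighted area element along the normal geodesic from a smooth point $p\in\Sigma$, with $J_p(0)=1$. Under (3), $J_p^{-1/3}$ is convex up to the first focal point on each side. (This is the Heintze-Karcher theorem in negative dimension, Theorem 2.1 of [16].)

For $n=1$, $\Sigma$ is a discrete set and (b) is just $U''\ge0$.

A small deformation of $\Sigma$ that changes the volume by $\pm\eta$ changes the area by $\pm H\eta$, to first order. The right side of (6) drops by at most $\eta$, so $|H|\le1$. Exchanging $E$ with its complement if necessary, we may take $0\le H\le1$.

Let $\tau$ be the signed distance from $\Sigma$, negative in $E$. Set $J_p(t)=0$ once the normal geodesic stops minimizing the distance to $\Sigma$, and define

$$a(t)=\frac1A\int_\Sigma J_p(t)\,dA(p),\qquad v(t)=\int_0^ta(t')\,dt' .$$

By (a) and the coarea formula, $\tau$ has distribution $A\,a(t)\,dt$. For almost every $t$, the region $\{\tau<t\}$ has boundary area $A\,a(t)$. Its volume is $\mu(E)+Av(t)$. Applying (6) to this region and integrating, we obtain

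$$a(t)\ge1-|v(t)|,\qquad |v(t)|\ge1-e^{-|t|}.\tag{7}$$

So the volume cannot be exhausted too slowly on either side of the cut.

Next we bound the area from above. The comparison geometry is a slab of AdS$_5$, whose area element is

$$J(t)=(1-Ht/3)^{-3},\qquad t<3/H .$$

Its signed volume $v_0(t)=\int_0^tJ$ is related to its area by

$$J(t)=I(v_0(t)),\qquad I(v)=\left(1+\tfrac23Hv\right)^{3/2}.$$

The convex function $j=J_p^{-1/3}$ is tangent at $t=0$ to the linear function $j_0=J^{-1/3}$. The Wronskian $j'j_0-jj_0'$ vanishes there and has derivative $j''j_0\ge0$. Hence $J_p/J$ is nonincreasing in $|t|$ on each side. Averaging over $p$, we see that

$$\rho(t)=a(t)/J(t)$$

is at most one and is nonincreasing in $|t|$ on each side.

We claim that

$$a(t)\le I(v(t))\qquad\text{for } t\le t_*=\frac{3-\sqrt3}{H},\tag{8}$$

where $t_*=\infty$ if $H=0$. For $t<0$, the bound $a\le J$ gives $v\ge v_0$, and so $a\le I(v_0)\le I(v)$.

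For $0<t\le t_*$, put $y=J(t)^{2/3}$. The value of $t_*$ was chosen so that $y\le3$. Monotonicity of $\rho$ gives $v(t)\ge\rho(t)v_0(t)$, and therefore $I(v)^{2/3}\ge1+\rho(y-1)$. On the other hand, the arithmetic-geometric mean inequality gives $a^{2/3}=\rho^{2/3}y\le(1+2\rho)y/3$. Subtracting,

$$I(v)^{2/3}-a^{2/3}\ \ge\ (1-\rho)\left(1-\frac y3\right)\ \ge\ 0,$$

which proves (8).

Beyond $t_*$ we have no such control, but (7) shows that little is lost. With $\epsilon=e^{-t_*}$, the values of $v(t)$ for $t\le t_*$ cover the whole interval $(-1,1-\epsilon)$. Define a function on $M$ by

$$S=\int_0^{\bar v}\frac{dv}{I(v)},$$

where $\bar v$ is $v(\tau)$ truncated to $[-1,1-\epsilon]$. By (8), $|\nabla S|\le1$ almost everywhere, and $\nabla S=0$ where the truncation acts.

Let $s_-$ and $s_+$ be the values of the integral at $\bar v=-1$ and $\bar v=1-\epsilon$. The distribution of $v(\tau)$ is $A\,dv$. That of $S$ is therefore $A\,J(s)\,ds$ on $(s_-,s_+)$, plus possible point masses at the two ends. For every smooth $\phi$ we conclude that

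$$\int_M|\nabla\phi(S)|^2d\mu\le A\int_{s_-}^{s_+}\phi'^2J\,ds,\qquad \int_M\phi(S)^2d\mu\ge A\int_{s_-}^{s_+}\phi^2J\,ds .$$

By min-max, each $m_k$ of the network is at most the $k$-th nonzero mass of the RS slab $[s_-,s_+]$.

It remains to estimate the masses of this slab. The Taylor coefficients of even order of $1/I(v)$ are positive, and $I\ge1$ for $v\ge0$. The length of the slab thus satisfies

$$L=\int_{-1}^{1-\epsilon}\frac{dv}{I(v)}\ \ge\ \int_{-1}^{1}\left(1+\tfrac56H^2v^2\right)dv-\epsilon=2+\tfrac59H^2-\epsilon .$$

Since $t^2e^{-t}\le4e^{-2}$, we have $\epsilon\le4e^{-2}H^2/(3-\sqrt3)^2\le0.34\,H^2$. Hence

$$L\ge2+H^2/5 .\tag{9}$$

If $\phi$ is a massive Neumann mode of the slab, then $\chi=J^{1/2}\phi'$ solves the partner problem of supersymmetric quantum mechanics. This is $-\chi''+W\chi=m^2\chi$ with Dirichlet conditions, where

$$W=J^{1/2}\left(J^{-1/2}\right)''=\frac{H^2}{12}\left(1+\tfrac23Hv_0\right)\le\frac{5H^2}{36}.$$

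For $H\le1$ we have $(1+H^2/10)^{-2}\le1-H^2/6$. Together with (9) this gives

$$m_k^2\ \le\ \frac{\pi^2k^2}{L^2}+\frac{5H^2}{36}\ \le\ \frac{\pi^2k^2}{4}-\left(\frac{\pi^2k^2}{24}-\frac5{36}\right)H^2\ \le\ \frac{\pi^2k^2}{4}.$$

Restoring units, $m_k\le\pi kh_\delta/2$. Letting $\delta\to0$ completes the proof of (5).

We can now build the spectrum envisaged in [4]. The Schrödinger potential should be periodic on each side of our brane, while the warp factor should not be. Take $n=1$ and $q>1$, and let $U$ be even and piecewise linear, with

$$U(jl)=q^{|j|},\qquad j\in\mathbb Z .$$

For $j\ge0$ the $j$-th cell is a slab of AdS$_5$ with inverse radius $\kappa_j=q^j(q-1)/l$. This is an exact solution of the many brane type [2]. The tensions are $3(\kappa_j-\kappa_{j-1})/8\pi G_5$, with $\kappa_{-1}=-\kappa_0$, and all are positive. The potential $\frac{15}4(U'/U)^2-\frac32U''/U$ has period $l$ on each half line, and the zero mode $U^{-3/2}$ is normalizable.

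In one dimension it is enough to test half lines in (4) [17]. At the point of the first cell where $U=u$, summing over the remaining cells gives

$$U^3\int_z^\infty U^{-3}dz'=\frac{l}{2(q-1)}\left(u-\frac{u^3}{q^2+q+1}\right).$$

This ratio is periodic in $z$, and its maximum over $1\le u\le q$ is $1/h$. We find

$$h=\frac{3\sqrt3\,(q-1)}{l\sqrt{q^2+q+1}}>0 ,\tag{10}$$

so the graviton is isolated.

The gap can also be found exactly. In the first cell the solutions are $\psi=x^2Z_2(mx)$, with $\psi'=mx^2Z_1(mx)$. Here $x=z+l/(q-1)$ and $Z_\nu$ is a combination of the Bessel functions $J_\nu$ and $Y_\nu$. Both $\psi$ and $\psi'$ are continuous at the branes, and the transfer matrix of one cell has determinant $q^3$. Half its trace, divided by $q^{3/2}$, is

$$F(m)=\frac{\pi\sqrt q\,b}{4}\Big[J_2(qb)Y_1(b)-Y_2(qb)J_1(b)+Y_1(qb)J_2(b)-J_1(qb)Y_2(b)\Big],$$

where $b=ml/(q-1)$. The allowed bands are $|F|\le1$. Since $F(0)=(q^{3/2}+q^{-3/2})/2>1$, the graviton lies in a forbidden zone.

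No massive bound state lies below the first band. Such a state could be taken odd or even, and would be a decaying Floquet solution for $z>0$. Then $\psi$ or $\psi'$, respectively, would vanish at every brane. In the second case (2) gives $\int U^{-3}\psi\,dz=0$ over each cell. Either way $\psi$ would have infinitely many zeros, which Sturm's theory excludes below the continuum. Thus $m_1$ is the first positive root of $F(m)=1$. For large $q$ we have $F\simeq q^{3/2}J_1(ml)/ml$, and $m_1\simeq3.83/l$.

The curvature of this lattice grows without bound, as in soft wall models [18]. For $n=1$ the growth is unavoidable. If $0<U'\le\kappa$ along an infinite end, then $\int_z^\infty U^{-3}dz'\ge U^{-2}/2\kappa$. This gives $h\le2\kappa/U\to0$, and (5) closes the gap.

Returning to general networks, we draw three conclusions.

i) There is a gap if and only if $h>0$, and $1/h$ sets the range of the spin two corrections to Newton's law. For two sources at the same point $z$, the relative correction is a constant times $C(r,z)=\sum_{k\ge1}\psi_k(z)^2e^{-m_kr}$, with an integral over any continuum. It decays at least as fast as $e^{-hr/2}$. Conversely, when the spectrum is discrete, (5) gives

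$$\int_MC(r,z)\,d\mu=\sum_{k\ge1}e^{-m_kr}\ \ge\ \frac1{e^{\pi hr/2}-1},$$

with equality for the flat interval. Averaged over the position of the sources, the correction is therefore at least of order one once $r\lesssim1/h$.

ii) Eliminating $h$ from (5), we find

$$m_k\le\pi k\,m_1 .\tag{11}$$

No arrangement obeying (3) can have one Kaluza-Klein graviton parametrically lighter than the next ones, in any number of dimensions. Unlike the bound of [7], this needs no condition on the warping. Moreover, any measure $e^f\sqrt g\,d^nz$ with $R_{ab}-\nabla_a\nabla_bf\ge0$ obeys (3), with $U=e^{-f/(n+2)}$. So (11) also improves Liu's dimension-free estimate [19] for such manifolds, from $m_k^2\le641k^2m_1^2$ to $m_k^2\le\pi^2k^2m_1^2$.

iii) The higher forbidden zones are limited too. If $M$ is smooth and compact, then for every Kaluza-Klein mass $m>0$ there is another in $(m,2m]$. The flat interval shows that the factor is optimal. This conclusion is known under other hypotheses. It follows from a sum rule of Bonifacio and Hinterbichler [20] when amplitudes grow at most as $E^2$ and no scalar is tachyonic. Tang and Zhang [21] proved $m_2\le2m_1$ for unwarped convex domains. We add that (3) alone is sufficient.

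To see this, set $m=1$, let $\psi$ be a real mode of this mass, and put $P=|\nabla\psi|^2$ and $f=-(n+2)\ln U$. Bochner's formula and (3) give

$$\tfrac12\Delta_\mu P+P\ \ge\ |\nabla\nabla\psi|^2-\frac{(\nabla f\cdot\nabla\psi)^2}{n+2}.$$

Where $P>0$, split the Hessian along $\nabla\psi$. Let $\alpha$ be its longitudinal entry, $\beta$ the norm of its mixed part, and $\gamma$ its transverse trace. The wave equation says $\nabla f\cdot\nabla\psi=-(\psi+\alpha)-\gamma$. By Cauchy-Schwarz,

$$|\nabla\nabla\psi|^2\ge\alpha^2+2\beta^2+\frac{\gamma^2}{n-1},\qquad \frac{(\nabla f\cdot\nabla\psi)^2}{n+2}\le\frac{(\psi+\alpha)^2}{3}+\frac{\gamma^2}{n-1},$$

where the $\gamma$ terms are absent for $n=1$. Using $|\nabla P|^2=4P(\alpha^2+\beta^2)$ and $\nabla\psi\cdot\nabla P=2P\alpha$, we get

$$P\left(\tfrac12\Delta_\mu P+P\right)\ \ge\ \tfrac16|\nabla P|^2-\tfrac13\psi\,\nabla\psi\cdot\nabla P-\tfrac13\psi^2P .$$

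Now integrate against $\mu$. The outward derivative of $P$ is nonpositive on a convex boundary. Integration by parts also gives $\int\psi\nabla\psi\cdot\nabla P=\int(\psi^2P-P^2)$ and $\int\psi^4=3\int\psi^2P$. The result is

$$\int|\nabla P|^2d\mu\le\int(\psi^2-P)^2d\mu .$$

Expand $\psi^2=\sum_{j\ge0}c_j\psi_j$ in orthonormal modes. Then $P=\psi^2+\frac12\Delta_\mu\psi^2$ has coefficients $(1-m_j^2/2)c_j$, and the inequality becomes

$$\sum_jc_j^2\,m_j^2\,(m_j^2-1)(m_j^2-4)\le0 .\tag{12}$$

This is the polynomial that appears in [20]. If no mass lay in $(1,2]$, only masses $0$ and $1$ could occur in $\psi^2$. We would then have $2P=\psi^2+\int\psi^2d\mu>0$ everywhere, which is false at the maximum of $\psi$.

Two remarks are in order before closing. First, the same cut removes the warping from the bounds of [7] for AdS$_4$ branes of radius $1/\kappa$, although no longer with sharp constants. The right side of (3) becomes $-3\kappa^2g_{ab}$. Equation (7) is unchanged, and the theorem of [16] gives

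$$J_p^{-1/3}\ge\cos\kappa t-\frac{H}{3\kappa}\sin\kappa t$$

while the right side stays positive. In units $h_\delta=1$, put $T=1/(4\max\{1,\kappa\})$. For $|t|\le T$ the right side is at least $85/96$. Hence $a\le3/2$ and $|v|\le3/8$ there, and (7) gives $a\ge5/8$.

Each side of $\Sigma$ has volume at least $A$, so each of the regions $\pm\tau>T$ has volume at least $5A/8$. The function $\tau/T$, truncated to $[-1,1]$, then has energy at most $3A/T$ and variance at least $5A/4$. Testing instead with arbitrary functions of the truncated $\tau$ gives $m_k^2\le\frac{12}5(\pi k/2T)^2$. Restoring units and letting $\delta\to0$,

$$m_1^2\le10\,h\max\{h,\kappa\},\qquad m_k\le10\,k\max\{h,\kappa\}.$$

Second, some questions remain open. The constants in (5) are optimal, but they are attained on different backgrounds, so (11) need not be. Its best constant lies between $1$ and $\pi$. By iii) it is $1$ for $k=2$ on compact networks, and we have not determined it for larger $k$. We have also considered only the spin two sector. The stabilization of the brane positions, and sources which violate (3) such as orientifold planes or Casimir energy, require a separate analysis.
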